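\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sing}{\mathit{Sing}}

\title[The singular set of timelike extremal surfaces]{On the singular set of timelike extremal surfaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Jerrard, Novaga and Orlandi on weakly extremal surfaces in Minkowski space $\R^{1+n}$. For a $C^k$ parametrization in the orthogonal gauge, the singular set is $\HH^{1+1/k}$-negligible, and its dimension can equal $1+1/k$. A closed string in the plane either collapses to a point or has a discontinuous tangent throughout an interval of times. The proof uses neither Federer's refinement of Sard's Theorem nor Whitney's extension theorem.
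\end{abstract}

\maketitle

\section{Introduction}

This note concerns the singularities of timelike extremal surfaces in $\R^{1+n}$, the world sheets of relativistic strings. In the orthogonal gauge such a surface is given by d'Alembert's formula, see \cite{BHNO}. The formula makes sense for all times, but the map it defines may cease to be an immersion, and one would like to know how large the resulting singular set can be, and how large it must be.

Self-similar singularities were studied by Eggers and Hoppe \cite{EH}. Nguyen and Tian \cite{NT} showed that a smooth closed string in the plane always becomes singular, and Paxton \cite{P} later obtained related results for open strings. The size of the singular set was determined by Jerrard, Novaga and Orlandi \cite[Theorem 5.1]{JNO}. Their theorem has three parts: an upper bound, an example attaining it, and a lower bound for closed planar strings. They deduce the first from Federer's refinement of Sard's Theorem \cite[3.4.3]{F}. For the second they apply Whitney's extension theorem to a sequence of maps between Cantor sets and glue the resulting functions. The third rests on a perturbation analysis of the intervals along which the parametrization degenerates.

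Our purpose is to prove all three parts by calculus and the definition of Hausdorff measure. The upper bound comes from a single grid of rectangles, on each of which the spatial derivative is replaced by a Taylor polynomial. This is Yomdin's method \cite{Y}, in a situation where only polynomials of one variable are needed.

The example is a closed string released from rest. As in \cite{JNO}, it pairs the graph of a function having many critical values with a straight segment. Here the function is given by one explicit series, obtained by placing rescaled bumps in the gaps of a Cantor set. This device is classical in the study of critical values; compare \cite{K,BN}.

For the lower bound we follow the outline used in \cite{NT} for smooth data: if the tangent never reverses, the two angle functions of the string are monotone, and then they are translates of each other. The formula \eqref{angles} and the chord argument in Step 2 below also come from \cite{NT}. That paper compares the derivatives of the angles, which need not exist in our setting. We compare instead the \emph{lengths of the parameter intervals on which the two angles cross a given range}. This yields a whole interval of singular times at once, and degenerate intervals need no separate treatment.

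Section \ref{S:2} fixes the notation, and Section \ref{S:3} contains the theorem and its proof.

\section{The orthogonal gauge and the singular sets}\label{S:2}

Let $n\ge2$, and let $a,b\in C^1(\R;\R^n)$ satisfy $|a'|=|b'|=1$. Set
\[
\gamma(t,x)=\frac{a(x+t)+b(x-t)}2,\qquad \psi(t,x)=(t,\gamma(t,x)),\qquad M=\psi(\R^2).
\]
Then $|\gamma_t|\le1$, and $\psi$ is an immersion exactly where $\gamma_x\neq0$. We write $(a,b)\in X$ if $a'+b'$ has no zeros, so that the initial curve is immersed. We write $(a,b)\in X_{\rm per}$ if moreover $a'$, $b'$ and $a+b$ have a common period $E>0$.

The singular set is
\[
\Sing=\{\psi(t,x):\gamma_x(t,x)=0\}.
\]
Where $\gamma_x\ne0$, the spatial unit tangent is $\tau=\gamma_x/|\gamma_x|$. We denote by $\Sing^*$ the set of points $p\in\Sing$ at which the tangent has no limit. Having a limit $w$ at $p$ means that $\tau(z_j)\to w$ whenever $\psi(z_j)\in M\setminus\Sing$ and $\psi(z_j)\to p$.

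\begin{remark}\label{rem:conv}\rm
In \cite{JNO} the tangent is regarded as a function on $M$, left undefined at points whose preimages give different values. Its limit is nevertheless tested there along arbitrary sequences of parameters (see the proofs of Theorems 3.1 and 5.1), and our wording makes this explicit. Some convention on multiple points is needed. For instance, a figure eight made of two tangent unit circles in $\mathbb C$, released from rest, evolves in part as $\gamma=ie^{it}\sin x$. Near the tips of this doubly covered segment, both orientations occur at every regular point. Conclusion {\bf 3} below is proved, as in \cite{JNO}, with the convention just stated. Conclusions {\bf 1} and {\bf 2} do not depend on it, see Remark \ref{rem:overlap}.
\end{remark}

When $n=2$ we identify $\R^2$ with $\mathbb C$ and choose continuous functions $\alpha,\beta:\R\to\R$ with $a'=e^{i\alpha}$ and $-b'=e^{i\beta}$. Then
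\begin{equation}\label{angles}
\gamma_x=i\sin(F/2)\,e^{iG/2},\qquad\text{where}\quad
\begin{cases}
F(t,x)=\alpha(x+t)-\beta(x-t),\\
G(t,x)=\alpha(x+t)+\beta(x-t).
\end{cases}
\end{equation}

\section{Dimension of the singular set}\label{S:3}

Hausdorff measure and dimension refer to the Euclidean metric of $\R^{1+n}$.

\begin{theorem}[Jerrard, Novaga and Orlandi]\label{thm}
Let $k\ge1$ be an integer.

\smallskip
{\bf 1}. If $(a,b)\in X$ is of class $C^k$, then $\HH^{1+1/k}(\Sing)=0$. In particular $\dim\Sing^*\le\dim\Sing\le1+\frac1k$.

\smallskip
{\bf 2}. For every $n\ge2$ there is a pair $(a,b)\in X_{\rm per}$ of class $C^k$ with $\dim\Sing^*=1+\frac1k$.

\smallskip
{\bf 3}. If $n=2$ and $(a,b)\in X_{\rm per}$, then at least one of the following is true:
\begin{itemize}
\item[(A)] $\gamma_x(t_0,\cdot)\equiv0$ for some $t_0$;
\item[(B)] the projection of $\Sing^*$ to the time axis contains an open interval, and hence $\dim\Sing^*\ge1$.
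\end{itemize}
\end{theorem}

\begin{remark}\rm
The proof of {\bf 3} gives slightly more: (B) can fail only if (A) holds and, in addition, $\alpha$ and $\beta$ are monotone.
\end{remark}

\begin{proof}[Proof of {\bf 1}]
It suffices to consider the zeros of $\gamma_x$ in a closed unit square $Q$ of the $(t,x)$-plane. Let $\eps$ and $\delta$ be reciprocals of positive integers, and put $r=\eps\delta^k$. Cut $Q$ into $1/(r\delta)$ rectangles $R=T\times I$ with $|T|=r$ and $|I|=\delta$. In each of them pick a point $(t_R,x_R)$, and let $P_R$ be the Taylor polynomial of order $k-1$ of $\gamma_x(t_R,\cdot)$ at $x_R$.

As $\delta\to0$ we have, uniformly in $R$ and in $(t,x)\in R$,
\[
\gamma_x(t_R,x)-P_R(x)=o(\delta^{k-1}),\qquad
\gamma_x(t,x)-\gamma_x(t_R,x)=o(\delta^{k-1}).
\]
The first estimate is Taylor's theorem. The second difference is $O(r)$ if $k\ge2$, and is $o(1)$ by uniform continuity if $k=1$. So for fixed $\eps$ and small $\delta$,
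\[
|\gamma_x(t,x)-P_R(x)|\le\eps\delta^{k-1}=r/\delta\qquad\text{on }R.
\]
The zeros of $\gamma_x$ in $R$ therefore lie in $T\times\{x\in I:|P_R(x)|\le r/\delta\}$. Since $|P_R|^2$ is a polynomial of degree at most $2k-2$, the set in braces is a union of at most $2k$ intervals $I'$, possibly reduced to points. On $T\times I'$ we have $|\psi_t|\le2$ and $|\psi_x|\le2r/\delta$, so $\psi(T\times I')$ has diameter at most $4r$.

We have covered $\psi(Q\cap\{\gamma_x=0\})$ by at most $2k/(r\delta)$ sets of diameter at most $4r$, and
\[
\frac{2k}{r\delta}\,(4r)^{1+1/k}\le32k\,\eps^{1/k}.
\]
Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

In both remaining parts, points of $\Sing^*$ are found by the following criterion.

\begin{lemma}\label{lem:rev}
Let $n=2$ and $y_0\le y_1$. Suppose that $F(t,\cdot)=0$ on $[y_0,y_1]$ and that $|G(t,y_1)-G(t,y_0)|<2\pi$. If $F(t,\cdot)$ takes one sign arbitrarily near $y_0$ and the opposite sign arbitrarily near $y_1$, then $\psi(t,y_0)\in\Sing^*$.
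\end{lemma}

\begin{proof}
By \eqref{angles}, $\psi(t,y_0)=\psi(t,y_1)\in\Sing$, and there are two sequences of parameters, tending to $(t,y_0)$ and $(t,y_1)$, along which $\tau$ tends to
\[
\pm\, ie^{iG(t,y_0)/2}\qquad\text{and}\qquad\mp ie^{iG(t,y_1)/2}
\]
respectively. These limits differ by the assumption on $G$. Near each of these parameters $\psi$ is an immersion, and $\HH^2(\Sing)=0$ by {\bf 1} with $k=1$. So we can move the parameters slightly, without changing the limits, to make their images avoid $\Sing$.
\end{proof}

\begin{proof}[Proof of {\bf 2}]
We may take $n=2$, since a planar example is an example in every dimension. We use the following function, which is constructed at the end of the section.

\begin{lemma}\label{lem:f}
There exist $L>0$, a function $f\in C^k(\R)$ with $f'=0$ outside $(0,L)$, and an increasing map $\xi:(0,1)\to(0,L)$ such that
\begin{itemize}
\item[(i)] $f'$ takes both signs in every neighborhood of every point $\xi(s)$;
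\item[(ii)] for each $\mu\in(0,\frac1k)$ there is a constant $C_\mu$ with
\[
|s'-s|\le C_\mu\,|f(\xi(s'))-f(\xi(s))|^\mu\qquad\text{for all }s,s'\in(0,1).
\]
\end{itemize}
\end{lemma}

Take the graph of $f$ over $[0,L]$, run from left to right, and a horizontal segment at some height $H$, run from right to left. Join them by two arcs to form a closed regular $C^k$ curve. Let $a$ be its arclength parametrization, and let $b=a$. Then $(a,b)\in X_{\rm per}$.

Let $J$ be an open parameter interval of the segment, and let $u(s)$ be the parameter of the point $(\xi(s),f(\xi(s)))$ in one fixed passage along the graph. We may choose $\beta=0$ on $J$ and $\alpha=\arctan f'$ along this passage. By (i), Lemma \ref{lem:rev} applies with $y_0=y_1=x$ whenever $x+t=u(s)$ and $x-t=v\in J$. Thus, for all $(s,v)\in(0,1)\times J$,
\[
p(s,v):=\tfrac12\big(u(s)-v,\ \xi(s)+\operatorname{Re}a(v),\ f(\xi(s))+H\big)\in\Sing^*.
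\]

Fix $\mu\in(0,\frac1k)$, and suppose that $p(s,v)$ lies in a given closed set of diameter $d$. By (ii), the third coordinate confines $s$ to an interval of length $C_\mu(2d)^\mu$. For each $s$, the first coordinate confines $v$ to an interval of length $2d$. As $p$ is a Borel map, Fubini's theorem shows that every countable cover of $\Sing^*$ by closed sets of diameters $d_j$ satisfies
\[
|J|\le C_\mu\sum_j(2d_j)^{1+\mu}.
\]
Hence $\dim\Sing^*\ge1+\mu$ for all $\mu<\frac1k$, and {\bf 1} gives the reverse bound.
\end{proof}

\begin{proof}[Proof of {\bf 3}]
Let $0<c'-c<\pi$. A \emph{crossing} of $[c,c']$ by $\alpha$ is a compact interval whose endpoints are mapped by $\alpha$ onto $\{c,c'\}$ and whose interior is mapped into $(c,c')$. It is \emph{upward} if its left endpoint is mapped to $c$, and \emph{downward} otherwise. By continuity, there is a crossing between any point where $\alpha\le c$ and any point where $\alpha\ge c'$. The same terms apply to $\beta$.

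\smallskip
{\bf Step 1.} \emph{If a crossing $I$ by $\alpha$ and a crossing $J$ by $\beta$ of the same interval $[c,c']$ differ in length or in direction, then {\rm(B)} holds.}

Put $S_t=(I-t)\cap(J+t)$. We claim that, for an open interval of times $t$, the function $F(t,\cdot)$ has opposite signs at the two ends of $S_t$.

If $|J|<|I|$, take those $t$ for which $J+t$ lies in the interior of $I-t$. At the ends of $S_t$ the angle $\beta$ takes the values $c$ and $c'$, while $c<\alpha<c'$. The case $|I|<|J|$ is symmetric.

If the directions differ, say $I$ is upward and $J$ is downward, take those $t$ for which $S_t$ has positive length. At its left end either $\alpha=c<\beta$ or $\alpha<c'=\beta$, so $F<0$. Likewise $F>0$ at its right end. This proves the claim.

Fix such a $t$, say with $F<0$ at the left end of $S_t$, and set
\[
y_1=\inf\{x\in S_t:F(t,x)>0\},\qquad y_0=\sup\{x\in S_t:x<y_1,\ F(t,x)<0\}.
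\]
Then $F(t,\cdot)=0$ on $[y_0,y_1]$, and $2c\le G(t,\cdot)\le2c'$ on $S_t$. Lemma \ref{lem:rev} gives a point of $\Sing^*$ at time $t$, which proves (B).

\smallskip
From now on assume that (B) fails. Then, however the angles are chosen,
\begin{equation}\label{same}
\begin{gathered}
\text{crossings of the same interval by $\alpha$ and by $\beta$}\\
\text{have the same direction and the same length.}
\end{gathered}
\end{equation}

{\bf Step 2.} \emph{Up to a reflection of the plane, $\alpha$ and $\beta$ are nondecreasing and map $\R$ onto $\R$.}

Since $a+b$ is periodic, $a'$ and $-b'$ have the same mean over a period. Neither is constant, since otherwise this mean would be a unit vector, both would equal it, and $a'+b'$ would vanish. Their ranges are thus arcs of positive length. If these arcs had disjoint interiors, a chord would separate them, and the two means would lie strictly on opposite sides of it. So, after adding a multiple of $2\pi$ to $\beta$, both angles cross some interval $[c,c']$.

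The difference $\alpha(x+E)-\alpha(x)$ is constant. If it were zero, $\alpha$ would cross $[c,c']$ in both directions, contrary to \eqref{same}. So it is nonzero, and the same holds for $\beta$. In particular both angles are onto. After a reflection we may assume that $\beta(x)\to\pm\infty$ as $x\to\pm\infty$, so that $\beta$ crosses every interval of length less than $\pi$ upward. By \eqref{same}, $\alpha$ has no downward crossing, that is, $\alpha$ is nondecreasing. Then $\alpha$ also crosses every such interval upward, and so $\beta$ is nondecreasing too.

\smallskip
{\bf Step 3.} \emph{{\rm(A)} holds.}

Write $\alpha^{-1}(c)=[U(c),U^+(c)]$ and $\beta^{-1}(c)=[V(c),V^+(c)]$. The crossings of $[c,c']$ are $[U^+(c),U(c')]$ and $[V^+(c),V(c')]$, so \eqref{same} gives
\[
U(c')-V(c')=U^+(c)-V^+(c)\qquad\text{whenever }c<c'<c+\pi.
\]
The right side does not depend on $c'$. Hence $U-V$ is locally constant, and so equals a constant $2t_0$. For all $x$ and $c$,
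\[
\alpha(x+t_0)\ge c\iff x+t_0\ge U(c)\iff x-t_0\ge V(c)\iff\beta(x-t_0)\ge c.
\]
Thus $F(t_0,\cdot)\equiv0$, and (A) follows from \eqref{angles}.
\end{proof}

It remains to construct the function used in {\bf 2}.

\begin{proof}[Proof of Lemma \ref{lem:f}]
Let $q$ range over the dyadic rationals in $(0,1)$. For $q=j2^{-m}$ with $j$ odd, put
\[
\ell_q=2^{-m}m^{-2},\qquad h_q=\ell_q^{\,k}/m.
\]
Then $L:=\sum_q\ell_q=\frac12\sum_m m^{-2}$ is finite. Define
\[
\xi(s)=\sum_{q<s}\ell_q,\qquad I_q=\big(\xi(q),\,\xi(q)+\ell_q\big).
\]
The interval $I_q$ lies to the left of $\xi(s)$ if $q<s$, and to its right if $q\ge s$. In particular these intervals are pairwise disjoint.

Choose $\phi\in C^\infty(\R)$ which vanishes outside $(0,1)$, takes both signs, and has integral $1$. Set
\[
f(x)=\int_0^x\sum_q\frac{h_q}{\ell_q}\,\phi\Big(\frac{y-\xi(q)}{\ell_q}\Big)\,dy.
\]
The term of index $q$ vanishes outside $I_q$ and has $C^{k-1}$ norm at most $Ch_q\ell_q^{-k}=C/m$. Since the $I_q$ are disjoint and each $m$ occurs finitely often, the series converges in $C^{k-1}$. Hence $f\in C^k$.

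As $q\uparrow s$, the intervals $I_q$ shrink to $\xi(s)$, and $f'$ takes both signs on each of them. This proves (i).

Given $s<s'$, choose $m$ with $2^{-m}\le s'-s<2^{1-m}$. Then $[s,s')$ contains a multiple of $2^{-m}$, and therefore
\[
f(\xi(s'))-f(\xi(s))=\sum_{s\le q<s'}h_q\ \ge\ 2^{-km}m^{-2k-1}\ \ge\ c_\mu\,(s'-s)^{1/\mu}
\]
with $c_\mu>0$, because $1/\mu>k$. This proves (ii).
\end{proof}

\begin{remark}\label{rem:overlap}\rm
The example works even if the points where the tangent is multivalued are discarded. Choose $\phi$ with a single zero in $(0,1)$, and joining arcs with finitely many horizontal tangents. Then $\{a'=1\}$ has measure zero. Suppose that a point $\psi(t,x)\notin\Sing$ with $x-t\in J$ has a second preimage $(\tilde t,\tilde x)$ with a different value of $\tau$. Either the two tangent planes are distinct, or they coincide and their null directions $(1,a')$ and $(1,-b')$ are interchanged. Points of the first kind lie on countably many $C^1$ curves, and the second case forces $a'(\tilde x+\tilde t)=1$. All these points thus form an $\HH^2$-negligible set, which can be avoided together with $\Sing$ in the proof of Lemma \ref{lem:rev}.
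\end{remark}

\end{document}
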